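# Sharp $L^p$ Stability Theorems for Quadratic $g$-Expectations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponents $p\in(1,\infty)$ for which the solution of a quadratic backward SDE depends Lipschitz continuously, in $L^p$, on a terminal value ranging in an interval of length $K$. For a generator $g(z)$, convex or not, this happens if and only if $K$ is smaller than an explicit integral computed from the behavior of $g$ at infinity. The same condition is necessary and sufficient for the equation to preserve the Malliavin space $\mathbb D^{1,p}$. For homogeneous generators we also find the best Lipschitz constant, and the optimal Hölder exponent when the Lipschitz estimate fails. For quadratic forms, we show that the threshold and the constant are also those of the associated viscous Hamilton–Jacobi equation in $L^p(\mathbb R^d)$. For instance, if $g(z)=\frac12(z_1^2-z_2^2)$, then the admissible exponents are exactly $p>e^{K/2}$.

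**Keywords:** Backward SDEs, quadratic $g$-expectation, BMO, reverse Hölder inequality, sharp a priori estimates, Malliavin differentiability, viscous Hamilton–Jacobi equations.

## 1 Introduction

This paper is concerned with the dependence on the terminal value of the solution to the backward stochastic differential equation (BSDE)

$$
Y_t=\xi+\int_t^T g(s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s,\qquad t\in[0,T], \tag{1.1}
$$

when the generator $g$ has quadratic growth. Following Peng [19], we call $Y_0$ the *$g$-expectation* of $\xi$. If $g$ is Lipschitz, then any two solutions satisfy

$$
\Big\|\sup_t|Y'_t-Y_t|\Big\|_p+\Big\|\Big(\int_0^T|Z'_t-Z_t|^2dt\Big)^{1/2}\Big\|_p\le C\|\xi'-\xi\|_p \tag{1.2}
$$

for every $p\in(1,\infty)$ (see [8] and [3]). Much of the regularity and approximation theory of BSDEs rests on this inequality, usually with $p=2$. For quadratic $g$ and bounded $\xi$ the equation is well posed by the work of Kobylanski [16]. Our aim is to find the values of $p$ for which (1.2) survives.

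The known answers are sufficient conditions coming from the theory of BMO martingales [14], which was applied to (1.1) by Hu, Imkeller and Müller [12]. Hu, Ma, Peng and Yao [13, Theorem 3.9] used the reverse Hölder inequality to bound $\|Y'_t-Y_t\|_p$ for some $p$ depending on the size $K$ of the terminal values. Ankirchner, Imkeller and dos Reis [1] obtained estimates with a higher norm on the right hand side; see also [4]. Geiss and Ylinen [9] proved estimates of the type (1.2) for $p\ge2$ above a threshold expressed through the "sliceable numbers" of $Z$, and for all $p\geq2$ in the subquadratic case. Recent stability results, such as that of [11], continue to use an unspecified reverse Hölder exponent.

When the usual BMO bound is inserted in Kazamaki's criterion, the resulting $p$ is doubly exponential in $K$. On the other hand, the entropic generator $\frac12|z|^2$ needs no restriction on $p$ at all. To our knowledge it has remained undecided whether the restriction belongs to the equation or only to the method. The situation is similar for Malliavin differentiability. The Lipschitz theory asks for $\xi\in\mathbb D^{1,2}$ [8], whereas the quadratic theory asks for more (cf. [1], [17]).

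We settle both questions. Let $q=p/(p-1)$ and, for $g=g(z)$, put

$$
Q_p(s)=\limsup_{|z|\to\infty}\frac{q|\nabla g(z)-sz|^2+2s\,g(z)-s^2|z|^2}{|z|^2}.
$$

We prove that (1.2) holds for terminal values in $[0,K]$ *if and only if*

$$
K<\int_{-\infty}^{\infty}\frac{ds}{Q_p(s)^+}. \tag{1.3}
$$

Thus the $L^2$ estimate holds for $g=\frac12(z_1^2-z_2^2)$ exactly when $K<\log4$. For the convex generator $g=\frac12z_1^2$ on $\mathbb R^2$, which describes exponential indifference valuation in an incomplete market, it holds exactly when $K<\frac32+\log4$.

Condition (1.3) also decides whether $\xi\in\mathbb D^{1,p}$ implies $Y_t\in\mathbb D^{1,p}$. For homogeneous $g$ we obtain the best constant in the estimate for $Y_0$, and the exact Hölder exponent beyond the threshold. Finally, for quadratic forms the same threshold and constant govern the equation $\partial_tu=\frac12\Delta u+g(\nabla u)$ in $L^p(\mathbb R^d)$. This should be compared with the stability estimates for Hamilton–Jacobi equations that assume one-sided bounds on second derivatives, such as those in [6] and [10]. Here only the range of the data is restricted.

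Some of the devices we use are well known in other settings. Sharp martingale inequalities are commonly derived from special functions, as in Burkholder [5]; see Vasyunin [21] for reverse Hölder inequalities. Weighting a power of the distance between two solutions by a function of their position goes back to the work of Picard [20] and Kendall [15] on martingales in manifolds. The passage from martingales to functions oscillating on widely separated scales is in the spirit of Bourgain [2]. What is specific here is that the whole problem reduces to the ordinary differential equation $\varphi'=Q_p(\varphi)$, whose solutions have lifespan equal to the integral in (1.3). Its supersolutions give the estimate, and its subsolutions give the counterexamples.

Our generators do not depend on $y$. Sufficiency is proved for random generators, and necessity for deterministic ones. The endpoint $p=1$ of (1.2) is not treated.

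The plan is as follows. Section 2 collects the facts we need on BMO martingales and quadratic BSDEs. In section 3 we introduce the critical oscillation and compute it in examples. Section 4 contains the upper bounds, and section 5 the construction of extremal solutions. The stability theorem is proved in section 6, and the last section treats the Hamilton–Jacobi equation.

## 2 Preliminaries

Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\mathcal F,P)$, with augmented natural filtration $\{\mathcal F_t\}_{t\ge0}$. We fix $T>0$ and $K>0$. The letter $p$ denotes a number in $(1,\infty)$, and $q\triangleq p/(p-1)$. We write

* $\mathcal X_K$ for the set of $\mathcal F_T$-measurable random variables with values in $[0,K]$;
* $X^*\triangleq\sup_{t\le T}|X_t|$ and $\|Z\|_{\mathcal H^p}\triangleq\|(\int_0^T|Z_t|^2dt)^{1/2}\|_p$;
* $\|b\|^2_{BMO}\triangleq\sup_\tau\|E[\int_\tau^T|b_t|^2dt\,|\mathcal F_\tau]\|_\infty$, where $\tau\le T$ runs over stopping times;
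* $\rho^b_{t,u}\triangleq\exp\{\int_t^ub_s\cdot dB_s-\frac12\int_t^u|b_s|^2ds\}$.

For two solutions $(Y,Z)$ and $(Y',Z')$ we put $\delta Y=Y'-Y$, and similarly for $\delta Z$ and $\delta\xi$. The constant $C$ may change from line to line.

**BMO Martingales**

Let $b$ be progressively measurable with $\|b\|_{BMO}\le N$. We shall use three known facts.

**(B1)** ([14, Theorems 2.3 and 3.1]) The process $\rho^b_{0,\cdot}$ is a martingale. There are $r>1$ and $C$, depending only on $N$, such that $E[(\rho^b_{t,T})^r|\mathcal F_t]\le C$ for all $t$.

**(B2)** (Energy inequality, [14]) $\|b\|_{\mathcal H^{2n}}^{2n}\le n!\,N^{2n}$ for all $n\ge1$.

**(B3)** ([7, Lemma 1.4]) $\|Xb\|_{\mathcal H^p}\le C_pN\|X^*\|_p$ for every continuous adapted process $X$.

**Quadratic $g$-expectations**

The following assumption is in force throughout.

**(H1)** The generator $g:[0,T]\times\Omega\times\mathbb R^d\to\mathbb R$ is progressively measurable, $g(t,\omega,0)=0$, and for some $L>0$,
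$$|g(t,\omega,z)-g(t,\omega,z')|\le L(1+|z|+|z'|)|z-z'|,\qquad\forall\,t,\omega,z,z'.$$

For the converse statements we shall add one of the following.

**(H2)** $g=g(z)$ does not depend on $(t,\omega)$.

**(H3)** (H2) holds, and $g(\lambda z)=\lambda^2g(z)$ for all $\lambda>0$.

For bounded $\xi$, equation (1.1) has a solution with $Y$ bounded and $Z\in\mathcal H^2$ [16, Theorem 2.3]. For every such solution, $\|Z\|_{BMO}$ is bounded in terms of $L$, $T$ and $\|Y^*\|_\infty$ [13, Proposition 2.3].

Let $(Y',Z')$ be a solution with data $(\xi',g')$, where $g'$ also satisfies (H1). We can write $g'(Z')-g'(Z)=b\cdot\delta Z$ with $|b|\le C(1+|Z|+|Z'|)$. For any such $b$, Girsanov's theorem, (B1) and (B2) give the linearization formula (cf. [12], [13])

$$
\delta Y_t=E\Big[\rho^b_{t,T}\Big(\delta\xi+\int_t^T(g'-g)(s,Z_s)ds\Big)\Big|\mathcal F_t\Big]. \tag{2.1}
$$

With $g'=g$ this yields uniqueness, comparison, and $|\delta Y|\le\|\delta\xi\|_\infty$. In particular $0\le Y\le K$ if $\xi\in\mathcal X_K$. We write $\mathcal E^g[\xi|\mathcal F_t]\triangleq Y_t$ and $\mathcal E^g[\xi]\triangleq Y_0$. Since $\mathcal E^g$ commutes with the addition of constants, $[0,K]$ may be replaced everywhere by any interval of length $K$.

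The quantity we shall compute is

$$
\mathcal C_p(K,T)\triangleq\sup\Big\{\frac{|\mathcal E^g[\xi']-\mathcal E^g[\xi]|^p}{E|\xi'-\xi|^p}:\ \xi,\xi'\in\mathcal X_K,\ P(\xi\ne\xi')>0\Big\}. \tag{2.2}
$$

The next standard lemma shows that $\delta Z$ needs no separate treatment.

**Lemma 2.1** *There is a constant $C$ such that $\|\delta Z\|_{\mathcal H^p}\le C\|\delta Y^*\|_p$ for all $\xi,\xi'\in\mathcal X_K$.*

*Proof.* Let $b$ be as in (2.1) and $V^2\triangleq\int_0^T|\delta Z|^2dt$. Itô's formula for $|\delta Y|^2$ and Young's inequality give
$$V^2\le2(\delta Y^*)^2+4\int_0^T|\delta Y|^2|b|^2dt+4\Big|\int_0^T\delta Y\,\delta Z\cdot dB\Big|.$$
By (B3) and the Burkholder–Davis–Gundy inequality, $EV^p\le CE(\delta Y^*)^p+CE(\delta Y^*V)^{p/2}$. Since $EV^p<\infty$ by (B2), the last term can be absorbed. ∎

## 3 The Critical Oscillation of a Quadratic Generator

If $g(t,\omega,\cdot)$ is differentiable at $z\ne0$, we call
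$$(e,a,b)=\Big(\frac z{|z|},\ \frac{g(t,\omega,z)}{|z|^2},\ \frac{\nabla g(t,\omega,z)}{|z|}\Big)$$
the *jet* of $g$ at $(t,\omega,z)$. By (H1) the jets with $|z|\ge1$ form a bounded set. Let $\Gamma$ be the set of all limits of jets along sequences with $|z|\to\infty$. It is compact, and it is nonempty by Rademacher's theorem. We define

$$
h_p(s;e,a,b)\triangleq q|b-se|^2+2as-s^2,\qquad Q_p(s)\triangleq\max_{\Gamma}h_p(s;\cdot). \tag{3.1}
$$

The function $Q_p$ is locally Lipschitz, and $Q_p(s)=(q-1)s^2+O(1+|s|)$.

**Definition 3.1** *The "critical oscillation" and the "critical exponent" of $g$ are*
$$K_g(p)\triangleq\int_{\mathbb R}\frac{ds}{Q_p(s)^+}\in(0,\infty],\qquad p_g(K)\triangleq\inf\{p>1:K<K_g(p)\}.$$

Here $1/0=\infty$. Since $Q_p$ is locally Lipschitz, $K_g(p)$ is finite if and only if $Q_p>0$ everywhere.

**Lemma 3.2** *The exponent $p_g(K)$ is finite. One has $K<K_g(p)$ if and only if $p>p_g(K)$. If $1<p<p_g(K)$, then $K>K_g(p)$.*

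*Proof.* For each $s$, $Q_p(s)$ is continuous and nonincreasing in $p$. By monotone convergence, $K_g$ is nondecreasing and left-continuous. As $p\to\infty$, $Q_p(s)$ decreases to $\max_\Gamma[|b|^2+2s(a-b\cdot e)]\le C(1+|s|)$, so $K_g(p)\to\infty$. Finally, if $p_1<p$, then $Q_{p_1}(s)>Q_p(s)$ for large $|s|$. Hence $K_g$ is strictly increasing where it is finite. The three assertions follow. ∎

We next define the number that will turn out to be the best constant. Suppose first that $Q_p(0)>0$. Let $I$ be the component of $\{Q_p>0\}$ containing $0$, and for $s\in I$ and $M>1$ put
$$\psi(s)\triangleq\int_0^s\frac{r\,dr}{Q_p(r)},\qquad J_M\triangleq\{s\in I:\psi(s)\le\log M\},\qquad k(M)\triangleq\int_{J_M}\frac{ds}{Q_p(s)}.$$
The function $\psi$ tends to $+\infty$ at both ends of $I$, whether these are finite or not. Thus $J_M$ is a compact interval, and $k$ is an increasing homeomorphism of $(1,\infty)$ onto $(0,K_g(p))$. We set

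$$
M_p(K)\triangleq k^{-1}(K)\ \text{ if }K<K_g(p),\qquad M_p(K)\triangleq\infty\ \text{ if }K\ge K_g(p). \tag{3.2}
$$

If $Q_p(0)=q\max_\Gamma|b|^2=0$, then $\nabla g=o(|z|)$, and hence $g=o(|z|^2)$, uniformly in $(t,\omega)$. In this subquadratic case $Q_p(s)=(q-1)s^2$ and $K_g(p)=\infty$, and we set $M_p(K)\triangleq1$.

The following lemma provides the weights used in the next two sections.

**Lemma 3.3** *In both statements $\Phi$ is of class $C^2$ and $\varphi\triangleq\Phi'/\Phi$.*

*(i) If $M_p(K)<M<\infty$, then there are $\eta>0$ and $\Phi:[0,K]\to[1,M]$ such that $\varphi'\ge Q_p(\varphi)+\eta$.*

*(ii) If $1<M<M_p(K)$, then there are $\kappa>0$, points $0<y_-<y_0<y_+<K$, and $\Phi:[y_-,y_+]\to[1,\infty)$ such that*
$$\Phi(y_0)=1,\qquad\Phi(y_\pm)\ge M,\qquad\varphi'\le Q_p(\varphi)-8\kappa.$$
*If $K>K_g(p)$, then $y_-$ and $K-y_+$ can be taken to be at least $(K-K_g(p))/2$.*

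*Proof.* In the subquadratic case (ii) is void, and (i) holds with $\Phi(y)=e^{\eta y^2}$ for small $\eta$.

Otherwise, let $\theta>0$. A solution of $\varphi'=\theta Q_p(\varphi)$ runs through $J_M$ on an interval of length $k(M)/\theta$. On this interval the function $\Phi\triangleq\exp(\psi(\varphi)/\theta)$ has logarithmic derivative $\varphi$. Its minimum is $1$, attained at an interior point, and its maximum is $M^{1/\theta}$, attained at both endpoints. Note also that $\min_{J_M}Q_p>0$.

For (i) take $\theta=k(M)/K>1$. For (ii) take $\theta<1$ with $k(M)/\theta<K\wedge K_g(p)$, and center the interval at $K/2$. ∎

**Example 3.4** Let $g(z)=\frac12z\cdot Az$, where $A$ is symmetric with smallest eigenvalue $\lambda$ and largest eigenvalue $\Lambda$. Adding a term whose gradient is $o(|z|)$ does not change $\Gamma$. In an orthonormal eigenbasis, with eigenvalues $\mu_i$,
$$h_p\big(s;e,\tfrac12e\cdot Ae,Ae\big)=\sum_ie_i^2\,\frac{(s-\mu_i)(s-p\mu_i)}{p-1}.$$
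Hence the maximum in (3.1) is attained at an eigenvector. By convexity in $\mu$,

$$
Q_p(s)=\max_{\mu\in\{\lambda,\Lambda\}}\frac{(s-\mu)(s-p\mu)}{p-1}. \tag{3.3}
$$

This function is everywhere positive exactly when $\Lambda>p\lambda$ and $p\Lambda>\lambda$. In that case the two parabolas cross at $s=p(\lambda+\Lambda)/(p+1)$, and integration gives

$$
K_g(p)=\frac1\lambda\log\frac{p\Lambda-\lambda}{p(\Lambda-p\lambda)}+\frac1\Lambda\log\frac{p(p\Lambda-\lambda)}{\Lambda-p\lambda}, \tag{3.4}
$$

to be read as a limit if $\lambda\Lambda=0$. Three cases deserve mention.

1) If $A$ is positive definite, then $K_g(p)=\infty$ if and only if $p\ge\Lambda/\lambda$.

2) If $\lambda=0$ and $\Lambda=\gamma>0$, then $K_g(p)=\gamma^{-1}(p-p^{-1}+2\log p)$. The same computation applies to the indifference valuation generators $\frac\gamma2|\Pi_tz|^2-\vartheta_t\cdot z$, where $\Pi_t$ is a random nontrivial orthogonal projection and $\vartheta$ is bounded.

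3) If $\lambda=-1$ and $\Lambda=1$, then $K_g(p)=2\log p$ and $p_g(K)=e^{K/2}$. For $p>e^{K/2}$,
$$M_p(K)=e^{-K/2}\Big(\frac{p-1}{p-e^{K/2}}\Big)^{p-1}.$$

**Example 3.5** Suppose only that $|\nabla g(t,\omega,z)|\le C+\gamma|z|$. Then $|b|\le\gamma$ and $|a|\le\gamma/2$ on $\Gamma$. With $x=|s|/\gamma$,
$$\gamma^{-2}(p-1)Q_p(s)\le x^2+(3p-1)x+p\le(x+1)(x+3p-2).$$
Therefore $K_g(p)\ge\frac2{3\gamma}\log(3p-2)$, and $p_g(K)\le\frac13(e^{3\gamma K/2}+2)$. So the critical exponent is at most singly exponential in $K$.

**Remark 3.6** If $\nabla g=\gamma z+o(|z|)$ for some $\gamma\in\mathbb R$, then $K_g\equiv\infty$ by Example 3.4. In every other case there is $c>0$ with $\max_\Gamma|b-se|^2\ge c(1+s^2)$ for all $s$. Then $Q_p(s)\ge(cq-C)(1+s^2)$, so $K_g(p)\to0$ as $p\to1$. Thus, unless $g$ is asymptotically entropic or subquadratic, $p_g(K)>1$ for every $K>0$.

## 4 Estimates below the Critical Oscillation

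The process $b$ in (2.1) involves two solutions, and a direct estimate of $\rho^b$ loses information. We therefore join $\xi$ to $\xi'$ by a segment. Along it only the densities with $b=\nabla g(Z)$ appear, and for these Lemma 3.3 gives a reverse Hölder inequality with the right exponent.

**Proposition 4.1** *Assume (H1), and let $M_p(K)<M<\infty$. Then there is $c\ge0$ such that for all $\xi,\xi'\in\mathcal X_K$ and $t\in[0,T]$,*

$$
|\delta Y_t|^p\le Me^{c(T-t)}E\big[|\delta\xi|^p\,\big|\,\mathcal F_t\big],\qquad P\text{-a.s.} \tag{4.1}
$$

*Under (H2), $c$ does not depend on $T$.*

*Proof.* Take $\Phi$, $\varphi$ and $\eta$ from Lemma 3.3-(i). We suppress $(t,\omega)$ in $g$.

1) We first regularize the generator. Put
$$G(s,z)\triangleq q|\nabla g(z)-sz|^2+2s\,g(z)-s^2|z|^2.$$
The distance from the jet at $z$ to $\Gamma$ tends to $0$ as $|z|\to\infty$, uniformly in $(t,\omega)$. Hence, at all points of differentiability and for all $s$ in the compact range of $\varphi$,
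$$G(s,z)\le\big(Q_p(s)+\tfrac\eta2\big)|z|^2+C.$$

Let $m$ be a smooth probability density supported in the unit ball. For $0<\varepsilon\le1$ define
$$g_\varepsilon(z)\triangleq\int[g(z-\varepsilon w)-g(-\varepsilon w)]\,m(w)\,dw.$$
Then $g_\varepsilon$ is smooth in $z$, satisfies (H1) with constant $3L$, and $|g_\varepsilon-g|\le C\varepsilon(1+|z|)$. Let $G_\varepsilon$ be defined from $g_\varepsilon$ as $G$ is from $g$. Jensen's inequality, applied to the first term, gives

$$
G_\varepsilon(s,z)\le\int G(s,z-\varepsilon w)m(w)dw+C(1+|z|)\le\big(Q_p(s)+\eta\big)|z|^2+2c, \tag{4.2}
$$

where $c$ does not depend on $\varepsilon$.

2) We now prove the reverse Hölder inequality. Let $(Y,Z)$ solve the BSDE with generator $g_\varepsilon$ and a terminal value in $\mathcal X_K$. Put $b\triangleq\nabla g_\varepsilon(Z)$ and $N_t\triangleq(\rho^b_{0,t})^q\,\Phi(Y_t)^{1-q}$. By Itô's formula, with $\varphi$ and $\varphi'$ evaluated at $Y_t$, the drift of $N$ is
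$$
\frac{q-1}2N\Big[q|b|^2-2q\varphi\,b\cdot Z+2\varphi\,g_\varepsilon(Z)+\big((q-1)\varphi^2-\varphi'\big)|Z|^2\Big]
=\frac{q-1}2N\big[G_\varepsilon(\varphi,Z)-\varphi'|Z|^2\big].
$$
By (4.2) this is at most $(q-1)cN$. Thus $e^{-(q-1)ct}N_t$ is a positive local supermartingale, hence a supermartingale. Since $1\le\Phi\le M$,

$$
E\big[(\rho^b_{t,T})^q\,\big|\,\mathcal F_t\big]\le\big(Me^{c(T-t)}\big)^{q-1}. \tag{4.3}
$$

3) Next we prove (4.1) for $g_\varepsilon$. For $r\in[0,1]$ let $(Y^r,Z^r)$ be the solution with terminal value $\xi+r\,\delta\xi\in\mathcal X_K$. By (2.1),
$$Y^{r'}_t-Y^r_t=(r'-r)E\big[\rho^{b^{r,r'}}_{t,T}\delta\xi\,\big|\,\mathcal F_t\big],\qquad b^{r,r'}\triangleq\int_0^1\nabla g_\varepsilon\big(Z^r+u(Z^{r'}-Z^r)\big)du.$$

Let $r'\to r$. Then $|Y^{r'}-Y^r|\le K|r'-r|$, so $Z^{r'}\to Z^r$ in $\mathcal H^2$ by Lemma 2.1. As $\nabla g_\varepsilon$ is continuous with linear growth, $b^{r,r'}\to b^r\triangleq\nabla g_\varepsilon(Z^r)$ in $\mathcal H^2$. The corresponding exponentials converge in probability. They all have mean one, so they converge in $L^1$.

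Consequently, for every bounded $\mathcal F_t$-measurable $\zeta$, the function $r\mapsto E[\zeta Y^r_t]$ is differentiable, with derivative $E[\zeta\rho^{b^r}_{t,T}\delta\xi]$. By Hölder's inequality and (4.3), the modulus of this derivative is at most
$$E\Big[|\zeta|\,\big(Me^{c(T-t)}E[|\delta\xi|^p|\mathcal F_t]\big)^{1/p}\Big].$$
The mean value theorem gives the same bound for $|E[\zeta\,\delta Y_t]|$. Since $\zeta$ is arbitrary, (4.1) holds for $g_\varepsilon$.

4) Finally, apply (2.1) with $g'=g_\varepsilon$ and equal terminal values. The BMO norm of the process $b$ appearing there is bounded uniformly in $\varepsilon$. By (B1) and (B2), the two solutions at time $t$ differ by $O(\varepsilon)$ in $L^1$. Letting $\varepsilon\to0$ proves (4.1) for $g$. ∎

## 5 Extremal Pairs of Quadratic $g$-Martingales

In this section we assume (H2). We construct solutions forward in time: given $Y_0$ and $Z$, we set

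$$
Y_t=Y_0-\int_0^tg(Z_s)ds+\int_0^tZ_s\cdot dB_s. \tag{5.1}
$$

Suppose that $\int_0^T|Z|^2dt<\infty$ a.s. and that $Y$ is bounded on $[0,T]$. Itô's formula for $e^{\beta Y}$ with large $\beta$, together with localization, shows that $Z\in\mathcal H^2$. Hence $Y_0=\mathcal E^g[Y_T]$ by uniqueness.

**Lemma 5.1** *Let $1<M<M_p(K)$, let $\Phi,\kappa,y_0,y_\pm$ be as in Lemma 3.3-(ii), and let $R\ge1$. Then for every sufficiently small $\varepsilon_0\in(0,K-y_+)$ and every $\varepsilon\in(0,\varepsilon_0)$ there are two processes $Y,Y'$ of the form (5.1), with $Y_0=y_0$ and $Y'_0=y_0+\varepsilon$, having the following properties. Put $D\triangleq Y'-Y$ and*
$$\sigma\triangleq\inf\{t\geq 0:\ Y_t\in\{y_-,y_+\}\text{ or }D_t=\varepsilon_0\}.$$

*(i) The time $\sigma$ is a.s. finite. On $[0,\sigma]$ we have $D>0$, and the drift and diffusion coefficients of $dD/D$ are bounded uniformly in $\varepsilon$.*

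*(ii) The process $e^{\kappa R^2t}D_t^p\,\Phi(Y_t)$, stopped at $\sigma$, is a supermartingale.*

*Proof.* For a jet $(e,a,b)$ and $v\in\mathbb R^d$ define
$$
\mathcal A(y;e,a,b,v)\triangleq\tfrac12(\varphi'+\varphi^2)(y)-a\varphi(y)-p\big(b-\varphi(y)e\big)\cdot v+\tfrac12p(p-1)|v|^2 .
$$
The minimum over $v$ is attained at $v=(b-\varphi(y)e)/(p-1)$, and equals

$$
\tfrac12\big[\varphi'(y)-h_p(\varphi(y);e,a,b)\big]. \tag{5.2}
$$

The jets with $|z|\ge1$ and the corresponding minimizers $v$ lie in a bounded set. Choose a finite grid in $[y_-,y_+]$ containing $y_-$, $y_0$ and $y_+$. We take it so fine that, for arguments in that bounded set, $\mathcal A$ varies by at most $\kappa$ as $y$ ranges over any one cell.

For each interior grid point $x$, the definition of $\Gamma$ provides a point of differentiability $z_x$, with $|z_x|\ge R$, whose jet satisfies
$$h_p(\varphi(x);e_x,a_x,b_x)\ge Q_p(\varphi(x))-2\kappa.$$
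Put $v_x\triangleq(b_x-\varphi(x)e_x)/(p-1)$. By (5.2), $\mathcal A(x;e_x,a_x,b_x,v_x)\le-3\kappa$. Therefore

$$
\mathcal A(y;e_x,a_x,b_x,v_x)\le-2\kappa\quad\text{for $y$ in the two cells adjacent to }x. \tag{5.3}
$$

There are finitely many points $z_x$, and $g$ is differentiable at each of them. So for small $\varepsilon_0$, all $x$, and all $0\le D\le\varepsilon_0$,

$$
\big|g(z_x+D|z_x|v_x)-g(z_x)-D|z_x|^2\,b_x\cdot v_x\big|\le\frac\kappa pD|z_x|^2. \tag{5.4}
$$

Let $x(t)$ be the last grid point visited by $Y$ up to time $t$. For $t<\sigma$ we use the controls
$$Z_t\triangleq z_{x(t)},\qquad Z'_t\triangleq Z_t+D_t|Z_t|\,v_{x(t)}.$$
This defines the processes successively between the switching times of $x(\cdot)$. On each such interval $Y$ is a nondegenerate Brownian motion with drift, and
$$dD=-\big[g(z_x+D|z_x|v_x)-g(z_x)\big]dt+D|z_x|\,v_x\cdot dB.$$
The coefficients of this equation are Lipschitz on $[0,\varepsilon_0]$ and vanish at $0$. The successive grid points form a nearest-neighbor Markov chain with positive transition probabilities. Hence $\sigma$ is reached after finitely many switches, and (i) follows.

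By Itô's formula, the drift of $D^p\Phi(Y)$ divided by $D^p\Phi(Y)$ is
$$
\tfrac12(\varphi'+\varphi^2)|Z|^2-\varphi\,g(Z)+p\varphi|Z|\,Z\cdot v_x-p\,\frac{g(Z')-g(Z)}D+\tfrac12p(p-1)|Z|^2|v_x|^2 .
$$
By (5.4) and (5.3), this is at most $|Z|^2(\mathcal A+\kappa)\le-\kappa R^2$. The process in (ii) is thus a positive local supermartingale, which proves (ii). ∎

**Proposition 5.2** *Assume (H1) and (H2). Then $\mathcal C_p(K,T)\ge M_p(K)$ for every $T>0$.*

*Proof.* Constant terminal values show that $\mathcal C_p(K,T)\ge1$, so we may assume $M_p(K)>1$. Let $1<M<M_p(K)$, and apply Lemma 5.1 with $R$ so large that $e^{\kappa R^2T}\ge M$. Put $\tau\triangleq\sigma\wedge T$, and set $Z=Z'=0$ after $\tau$. Then $\xi\triangleq Y_\tau$ and $\xi'\triangleq Y'_\tau$ belong to $\mathcal X_K$, and $\mathcal E^g[\xi']-\mathcal E^g[\xi]=\varepsilon$.

On $\{D_\tau<\varepsilon_0\}$, either $Y_\tau\in\{y_-,y_+\}$ or $\tau=T$. In both cases $e^{\kappa R^2\tau}\Phi(Y_\tau)\ge M$. Hence Lemma 5.1-(ii) gives $E[D_\tau^p;D_\tau<\varepsilon_0]\le\varepsilon^p/M$. By Lemma 5.1-(i), $ED_\tau^{2p}\le C\varepsilon^{2p}$ with $C$ independent of $\varepsilon$. Therefore

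$$
E|\xi'-\xi|^p\le\frac{\varepsilon^p}M+C\varepsilon_0^{-p}\varepsilon^{2p}. \tag{5.5}
$$

Letting $\varepsilon\to0$ gives $\mathcal C_p(K,T)\ge M$. ∎

For homogeneous generators the construction can be repeated indefinitely. This concentrates the difference of the terminal values on a very small event.

**Proposition 5.3** *Assume (H1) and (H3), and let $K>K_g(p)$. Then there is $C$ such that for every small $\varepsilon>0$ one can find $\xi,\xi'\in\mathcal X_K$ with*
$$\mathcal E^g[\xi']-\mathcal E^g[\xi]=\varepsilon,\qquad P(\xi\ne\xi')\le C\varepsilon^p.$$

*Proof.* Fix a unit vector $e$, and put
$$a\triangleq g(e),\qquad u(y)\triangleq\int_0^ye^{2ax}dx,\qquad r\triangleq\frac{K-K_g(p)}2,\qquad C_1\triangleq\frac{K}{r}e^{8|a|K}.$$
By (H3) and Itô's formula, if $du(Y)=\theta\,e\cdot dB$ with a constant $\theta>0$, then $Y$ has the form (5.1) with $Z=\theta e/u'(Y)$.

Since $M_p(K)=\infty$, we may apply Lemma 5.1 with $M=C_1^p$, $R=1$, $[y_-,y_+]\subset[r,K-r]$, and $C_1\varepsilon_0<r$. We first work on the time interval $[0,\infty)$, in rounds of two phases.

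In the first phase we run the processes of Lemma 5.1 up to $\sigma$. If $D_\sigma=\varepsilon_0$, the construction ends.

Otherwise the second phase begins. Let $\bar y=0$ if $Y_\sigma=y_-$, and $\bar y=K$ if $Y_\sigma=y_+$. We continue with
$$du(Y)=e\cdot dB,\qquad u(Y')-u(\bar y)=\theta\,\big(u(Y)-u(\bar y)\big),$$
where $\theta>0$ is determined by the values at time $\sigma$, until $Y$ reaches $\bar y$ or $y_0$. Since $e^{-2|a|K}\le u'\le e^{2|a|K}$ on $[0,K]$, we have $|\theta-1|\le e^{4|a|K}D_\sigma/r$. Hence $0\le D\le C_1D_\sigma$ during this phase, and both processes stay in $[0,K]$.

If $Y$ reaches $\bar y$, then $D=0$ and the construction ends. It also ends if $Y$ reaches $y_0$ with $D\ge\varepsilon_0$. Otherwise a new round starts from $y_0$ with the current value of $D$.

In every case, the value of $D^p$ at the end of a round is at most $D_\sigma^p\Phi(Y_\sigma)$. By Lemma 5.1-(ii), the values of $D^p$ at the ends of successive rounds form a supermartingale. Each round is the last one with conditional probability bounded away from zero, so the construction ends at an a.s. finite time $\tau$. We set $Z=Z'=0$ afterwards. Now $ED_\tau^p\le\varepsilon^p$, and either $D_\tau=0$ or $D_\tau\ge\varepsilon_0$. Hence $P(D_\tau\neq0)\le(\varepsilon/\varepsilon_0)^p$.

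It remains to return to $[0,T]$. Let $\alpha(t)=t/(T-t)$, and carry out the construction with the Brownian motion $W$ defined by $W_{\alpha(t)}=\int_0^t\sqrt{\alpha'}\,dB$. By (H3), the pair $(Y_{\alpha(t)},\sqrt{\alpha'(t)}Z_{\alpha(t)})$ satisfies (5.1) with respect to $B$, and so does the primed pair. Their terminal values $\xi=Y_\tau$ and $\xi'=Y'_\tau$ have the required properties. ∎

## 6 Stability Theorem for Quadratic $g$-Expectations

We can now prove the main result. We write $\mathcal D$ for the Malliavin derivative, and $|\mathcal D\xi|$ for its norm in $L^2([0,T];\mathbb R^d)$.

**Theorem 6.1** *Assume (H1) and (H2), and let $K>0$ and $1<p<\infty$. The following are equivalent.*

*(i) $K<K_g(p)$.*

*(ii) There is $C$ such that $\|\delta Y^*\|_p+\|\delta Z\|_{\mathcal H^p}\le C\|\delta\xi\|_p$ for all $\xi,\xi'\in\mathcal X_K$.*

*(iii) $\mathcal C_p(K,T)<\infty$.*

*(iv) For every $\xi\in\mathcal X_K\cap\mathbb D^{1,p}$ and every $t\in[0,T]$, one has $\mathcal E^g[\xi|\mathcal F_t]\in\mathbb D^{1,p}$.*

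*The implication (i)$\Rightarrow$(ii) does not need (H2). Moreover, $\lim_{T\to0}\mathcal C_p(K,T)=M_p(K)$. Under (H3), $\mathcal C_p(K,T)=M_p(K)$ for every $T$.*

*Proof.* 1) Assume (i). By Lemma 3.2 there is $p_1\in(1,p)$ with $K<K_g(p_1)$. Proposition 4.1 gives $|\delta Y_t|^{p_1}\le CE[|\delta\xi|^{p_1}|\mathcal F_t]$. Doob's inequality in $L^{p/p_1}$ and Lemma 2.1 then yield (ii). Clearly (ii) implies (iii). By Proposition 5.2 and (3.2), (iii) implies (i).

For every $M>M_p(K)$, Propositions 4.1 and 5.2 give $M_p(K)\le\mathcal C_p(K,T)\le Me^{cT}$. This identifies the limit as $T\to0$. Under (H3), Brownian scaling shows that $\mathcal C_p(K,T)$ does not depend on $T$.

2) We show that (i) implies (iv). Fix $t\in(0,T)$. First let $\xi=F(X,X')$, where $F$ is Lipschitz with values in $[0,K]$, and $X$, $X'$ are the vectors of normalized increments of $B$ over partitions of $[0,t]$ and $[t,T]$.

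By (H2), $w(x)\triangleq\mathcal E^g[F(x,X')|\mathcal F_t]$ is deterministic. Moreover $Y_t=w(X)$. Indeed, this follows from uniqueness when $X$ is replaced by a countably valued $\mathcal F_t$-measurable vector, and it passes to uniform limits.

By (4.1),
$$|w(x+h)-w(x)|^p\le CE|F(x+h,X')-F(x,X')|^p.$$
Hence $w$ is Lipschitz, and $|\nabla w(x)|^p\le CE|\nabla_xF(x,X')|^p$ for a.e. $x$. Integrating in $x$ gives $E|\mathcal DY_t|^p\le CE|\mathcal D\xi|^p$, where $C$ does not depend on the partitions.

A general $\xi\in\mathcal X_K\cap\mathbb D^{1,p}$ is the $L^p$ limit of such functionals, bounded in $\mathbb D^{1,p}$: take smooth cylindrical approximations and truncate them to $[0,K]$. The corresponding values $Y_t$ converge in $L^p$ and are bounded in $\mathbb D^{1,p}$. Since $p>1$, their limit belongs to $\mathbb D^{1,p}$ [18, Lemma 1.5.3].

3) Finally, suppose that $K\ge K_g(p)$. We show that (iv) fails at $t=T/2$. Proposition 5.2, applied on $[t,T]$, gives $\zeta_n,\zeta_n'\in\mathcal X_K$, depending only on the increments of $B$ after $t$, such that
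$$\ell_n\triangleq\big|\mathcal E^g[\zeta'_n|\mathcal F_t]-\mathcal E^g[\zeta_n|\mathcal F_t]\big|^p>4^nd_n,\qquad d_n\triangleq E|\zeta_n'-\zeta_n|^p>0.$$
By (4.1) with a large exponent, these deterministic numbers are continuous under convergence in probability of $\zeta_n$ and $\zeta_n'$. So we may take $\zeta_n,\zeta'_n$ to be Lipschitz functions of finitely many increments.

Let $X\triangleq B^1_t/\sqrt t$ and $\Theta(x)\triangleq2\,\mathrm{dist}(x,\mathbb Z)$. For positive integers $m_n$ and $N_n$, with $m_{n+1}\ge m_n+3$, let $I_n\triangleq[m_n+1,m_n+2]$ and
$$
\xi_n\triangleq\begin{cases}(X-m_n)\zeta_n,&X\in[m_n,m_n+1],\\ \zeta_n+\Theta(N_nX)(\zeta_n'-\zeta_n),&X\in I_n,\\ (m_n+3-X)\zeta_n,&X\in[m_n+2,m_n+3],\\0,&\text{otherwise.}\end{cases}
$$
This is a Lipschitz cylindrical functional with values in $[0,K]$, and
$$E|\mathcal D\xi_n|^p\le C_nP(X\ge m_n)+CN_n^p\,d_nP(X\in I_n).$$
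Here $C$ depends only on $p$, and $C_n$ does not depend on $m_n$ or $N_n$.

Let $N_n$ be the integer part of $(2^nd_nP(X\in I_n))^{-1/p}$. Take $m_n$ so large that $C_nP(X\ge m_n)\le2^{-n}$ and $N_n\ge m_n+2$. Then

$$
2^{-n-p}\le N_n^p\,d_nP(X\in I_n)\le2^{-n}. \tag{6.1}
$$

The $\xi_n$ live on disjoint events, so $\xi\triangleq\sum_n\xi_n$ belongs to $\mathcal X_K\cap\mathbb D^{1,p}$.

As in step 2, $Y_t=w(X)$ with $w$ locally Lipschitz. Divide $I_n$ into $2N_n$ equal intervals. Across each of them $w$ changes by $\ell_n^{1/p}$, and the Gaussian density varies by a factor of at most $2$. Jensen's inequality and (6.1) give
$$E\big[|w'(X)|^p;X\in I_n\big]\ge\tfrac12(2N_n)^p\,\ell_nP(X\in I_n)\ge2^{n-1}.$$
If $Y_t$ belonged to $\mathbb D^{1,p}$, the local property of $\mathcal D$ would give $|\mathcal DY_t|=|w'(X)|$. This is a contradiction. ∎

Beyond the threshold, the critical exponent still describes the modulus of continuity.

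**Theorem 6.2** *Assume (H1) and (H3), and let $1\le r\le p_g(K)$. Then, as $h\downarrow0$,*
$$\sup\Big\{|\mathcal E^g[\xi']-\mathcal E^g[\xi]|:\ \xi,\xi'\in\mathcal X_K,\ \|\xi'-\xi\|_r\le h\Big\}=h^{\,r/p_g(K)+o(1)}.$$

*Proof.* For $p>p_g(K)$, Theorem 6.1 gives $|\delta Y_0|^p\le CE|\delta\xi|^p\le CK^{p-r}h^r$. This is the upper bound.

If $p_g(K)=1$, constant terminal values give the lower bound. Otherwise let $1<p<p_g(K)$, so that $K>K_g(p)$ by Lemma 3.2. The pairs of Proposition 5.3 satisfy $\delta Y_0=\varepsilon$ and $\|\delta\xi\|_r^r\le CK^r\varepsilon^p$. Hence the supremum is at least $c\,h^{r/p}$ for some $c>0$ and all small $h$. It remains to let $p\to p_g(K)$ from both sides. ∎

## 7 Viscous Hamilton–Jacobi Equations

The terminal values of section 5 depend on the whole Brownian path. We now show that for quadratic forms this freedom is not needed. In this section $g(z)=\frac12z\cdot Az$ as in Example 3.4, and we consider

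$$
\partial_tu=\tfrac12\Delta u+\tfrac12\nabla u\cdot A\nabla u,\qquad u(0,\cdot)=f. \tag{7.1}
$$

For Borel $f:\mathbb R^d\to[0,K]$ put $S_tf(x)\triangleq\mathcal E^g[f(x+B_t)]$, with horizon $t$. If $f$ is smooth with compact support, then (7.1) has a bounded classical solution with bounded gradient, and Itô's formula identifies it with $S_tf$.

Let $P_t$ be the heat semigroup, and fix $p_0>p_g(K)$. By Theorem 6.1,

$$
|S_tf'-S_tf|^{p_0}\le M_{p_0}(K)\,P_t|f'-f|^{p_0},\qquad t>0. \tag{7.2}
$$

In particular, a.e. convergence of the data implies pointwise convergence of the solutions. So the identity $S_{t+s}=S_tS_s$ extends from smooth to Borel data.

If $e$ is a unit eigenvector of $A$ with eigenvalue $\mu$, and $f$ depends only on $e\cdot x$, then the Cole–Hopf formula reads

$$
u_\mu(S_tf)=P_t\big(u_\mu(f)\big),\qquad u_\mu(y)\triangleq\int_0^ye^{\mu x}dx. \tag{7.3}
$$

For Borel $f_k:\mathbb R^d\to[0,K]$ and a constant $y$, we write $f_k\rightsquigarrow y$ if $S_sf_k\to y$ uniformly for every $s>0$.

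**Lemma 7.1** *Let $O$ be a ball or a periodic union of parallel slabs. Suppose that $f^1_k\rightsquigarrow y_1$ and $f^2_k\rightsquigarrow y_2$, and put*
$$F_k\triangleq\mathbf 1_Of^1_k+\mathbf 1_{O^c}f^2_k,\qquad F\triangleq y_1\mathbf 1_O+y_2\mathbf 1_{O^c}.$$
*Then $S_sF_k\to S_sF$ uniformly for every $s>0$.*

*Proof.* Choose $s_k\to0$ so slowly that $S_{s_k}f^i_k\to y_i$ uniformly for $i=1,2$. Let $O_\eta$ be the $\eta$-neighborhood of $\partial O$. By (7.2), both $S_{s_k}F_k$ and $S_{s_k}F$ converge to $F$ uniformly outside $O_\eta$. Apply (7.2) to these two functions at time $s-s_k$. This gives
$$\limsup_k\|S_sF_k-S_sF\|_\infty^{p_0}\le C\limsup_k\|P_{s-s_k}\mathbf 1_{O_\eta}\|_\infty,$$
and the right hand side tends to $0$ with $\eta$. ∎

**Theorem 7.2** *Let $t>0$, $K>0$ and $1<p<\infty$. The smallest constant $C\in[0,\infty]$ such that*

$$
\int_{\mathbb R^d}|S_tf'-S_tf|^pdx\le C\int_{\mathbb R^d}|f'-f|^pdx \tag{7.4}
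$$

*for all smooth compactly supported $f,f':\mathbb R^d\to[0,K]$ is $M_p(K)$. In particular, it is finite if and only if $K<K_g(p)$, where $K_g(p)$ is given in Example 3.4.*

*Proof.* If $K<K_g(p)$, then (7.2) holds with $p$ in place of $p_0$. Integration gives (7.4) with $C=M_p(K)$.

Conversely, suppose that (7.4) holds with a finite constant $C$, which now stays fixed. By mollification and Fatou's lemma, it holds for compactly supported Borel data with values in $[0,K]$.

Call a triple of constants $(y,y',c)$ *attainable* if there are $f_k\rightsquigarrow y$ and $f'_k\rightsquigarrow y'$ such that $|f'_k-f_k|^p\to c$ weakly$^*$ in $L^\infty(\mathbb R^d)$. Let $U(y,y')$ be the infimum of the attainable values of $c$. Constant functions show that $0\le U(y,y')\le|y'-y|^p$.

1) We claim that

$$
|y'-y|^p\le C\,U(y,y'). \tag{7.5}
$$

Let $(y,y',c)$ be attainable, and let $O$ be a ball. Apply (7.4) to $\mathbf 1_Of_k$ and $\mathbf 1_Of'_k$. Lemma 7.1 and Fatou's lemma give
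$$\int|S_t(y'\mathbf 1_O)-S_t(y\mathbf 1_O)|^pdx\le Cc\,|O|.$$
By (7.2), the integrand is uniformly close to $|y'-y|^p$ at the points of $O$ that are far from $\partial O$. Dividing by $|O|$ and letting the radius tend to infinity proves (7.5). In particular $C\ge1$.

2) Let $e$ be a unit eigenvector with eigenvalue $\mu$. We claim that $U$ is a convex function of $(u_\mu(y),u_\mu(y'))$ for $(y,y')\in(0,K)^2$.

Take two attainable triples $(y_i,y_i',c_i)$, $i=1,2$. Glue the corresponding sequences as in Lemma 7.1, along
$$O_N\triangleq\{x:\ N e\cdot x\in\mathbb Z+[0,\tfrac12)\}.$$
As $k\to\infty$, the solutions converge uniformly, at each positive time, to those whose data are the step functions with values $y_1,y_2$ and $y'_1,y'_2$. The $p$-th powers of the differences of the data converge weakly$^*$ to $c_1\mathbf 1_{O_N}+c_2\mathbf 1_{O_N^c}$.

Now let $N\to\infty$. The last function converges weakly$^*$ to $\frac12(c_1+c_2)$. By (7.3), the two solutions converge uniformly, at each positive time, to the constants $y$ and $y'$ given by
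$$u_\mu(y)=\tfrac12\big(u_\mu(y_1)+u_\mu(y_2)\big),\qquad u_\mu(y')=\tfrac12\big(u_\mu(y_1')+u_\mu(y_2')\big).$$
The quantity $\|S_sf-y\|_\infty$ is nonincreasing in $s$, and the weak$^*$ topology is metrizable on bounded sets. A diagonal sequence therefore shows that $(y,y',\frac12(c_1+c_2))$ is attainable. Thus $U$ is midpoint convex in these coordinates. Being bounded, it is convex and continuous on the open square.

3) Let $1<M<M_p(K)$, and consider the processes used in Proposition 5.2. By Example 3.4, each $z_x$ in Lemma 5.1 can be taken to be an eigenvector of $A$, say with eigenvalue $\mu_x$. Then $b_x$ and $v_x$ are multiples of $e_x$, and so are $Z_t$ and $Z'_t$ as long as $x(t)=x$.

Consequently $u_{\mu_x}(Y)$ and $u_{\mu_x}(Y')$ are bounded martingales between two successive switching times. By step 2 and Jensen's inequality, $U(Y,Y')$, sampled at the switching times and stopped at $\tau$, is a bounded submartingale. There are a.s. finitely many switches, so
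$$U(y_0,y_0+\varepsilon)\le E\,U(\xi,\xi')\le E|\xi'-\xi|^p.$$
Combining this with (7.5) and (5.5), and letting $\varepsilon\to0$, we get $C\ge M$. Hence $C\ge M_p(K)$. ∎

## References

[1] Ankirchner, S., Imkeller, P. and dos Reis, G. (2007), *Classical and variational differentiability of BSDEs with quadratic growth*, Electron. J. Probab. **12**, 1418–1453.

[2] Bourgain, J. (1983), *Some remarks on Banach spaces in which martingale difference sequences are unconditional*, Ark. Mat. **21**, 163–168.

[3] Briand, P., Delyon, B., Hu, Y., Pardoux, E. and Stoica, L. (2003), *$L^p$ solutions of backward stochastic differential equations*, Stochastic Process. Appl. **108**, 109–129.

[4] Briand, P. and Elie, R. (2013), *A simple constructive approach to quadratic BSDEs with or without delay*, Stochastic Process. Appl. **123**, 2921–2939.

[5] Burkholder, D. L. (1984), *Boundary value problems and sharp inequalities for martingale transforms*, Ann. Probab. **12**, 647–702.

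[6] Camilli, F., Goffi, A. and Mendico, C. (2023), *Quantitative and qualitative properties for Hamilton–Jacobi PDEs via the nonlinear adjoint method*, arXiv:2307.12932.

[7] Delbaen, F. and Tang, S. (2010), *Harmonic analysis of stochastic equations and backward stochastic differential equations*, Probab. Theory Relat. Fields **146**, 291–336.

[8] El Karoui, N., Peng, S. and Quenez, M. C. (1997), *Backward stochastic differential equations in finance*, Math. Finance **7**, 1–71.

[9] Geiss, S. and Ylinen, J. (2021), *Decoupling on the Wiener Space, Related Besov Spaces, and Applications to BSDEs*, Mem. Amer. Math. Soc. **272**; arXiv:1409.5322.

[10] Giovannardi, G. and Goffi, A. (2026), *Transport-diffusion equations with irregular data and applications to stability estimates for second-order Hamilton–Jacobi PDEs*, arXiv:2602.07969.

[11] Horst, U. and Sato, T. (2026), *Mean-field games with unbounded controls: a weak formulation approach to global solutions*, arXiv:2603.05624.

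[12] Hu, Y., Imkeller, P. and Müller, M. (2005), *Utility maximization in incomplete markets*, Ann. Appl. Probab. **15**, 1691–1712.

[13] Hu, Y., Ma, J., Peng, S. and Yao, S. (2008), *Representation theorems for quadratic $\mathcal F$-consistent nonlinear expectations*, Stochastic Process. Appl. **118**, 1518–1551. (Statements are numbered as in the 2007 preprint.)

[14] Kazamaki, N. (1994), *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. **1579**, Springer.

[15] Kendall, W. S. (1991), *Convexity and the hemisphere*, J. London Math. Soc. (2) **43**, 567–576.

[16] Kobylanski, M. (2000), *Backward stochastic differential equations and partial differential equations with quadratic growth*, Ann. Probab. **28**, 558–602.

[17] Mastrolia, T., Possamaï, D. and Réveillac, A. (2017), *On the Malliavin differentiability of BSDEs*, Ann. Inst. H. Poincaré Probab. Statist. **53**, 464–492.

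[18] Nualart, D. (2006), *The Malliavin Calculus and Related Topics*, 2nd ed., Springer.

[19] Peng, S. (1997), *Backward SDE and related $g$-expectation*, in *Backward Stochastic Differential Equations*, Pitman Res. Notes Math. Ser. **364**, 141–159.

[20] Picard, J. (1991), *Martingales on Riemannian manifolds with prescribed limit*, J. Funct. Anal. **99**, 223–261.

[21] Vasyunin, V. (2004), *The sharp constant in the reverse Hölder inequality for Muckenhoupt weights*, St. Petersburg Math. J. **15**, 49–79.
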